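\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Zlb}{\overline{\mathbb{Z}}_\ell}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\QQ}{\mathfrak{Q}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{algo}[thm]{Algorithm}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
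\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Certifying algebraic nontriviality of Ceresa cycles]{Certifying algebraic nontriviality of Ceresa cycles and of their reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ellenberg, Logan and Srinivasan proved that, for a curve over a number field with open monodromy in $\GSp$ and a prime $\ell>3$, reductions of the curve detect a non-torsion $\ell$-adic Ceresa class. Their certificates concern rational equivalence. We prove results of this kind for algebraic equivalence and for every $\ell$. We give an algorithm that certifies infinite order in the Griffiths group, and determine for every curve exactly when it halts. For all curves of genus $3$, and for large classes in every genus, we show that a transcendental Ceresa class forces the reductions of the cycle to have unbounded order in their own Griffiths groups. Under the original monodromy hypothesis, we also show that the proportion of primes whose Frobenius shadow has order divisible by $\ell^k$ has order of magnitude $\ell^{-k}$.
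\end{abstract}

\maketitle

\section{Introduction}

A curve $X$ embedded in its Jacobian is homologous to its image under $-1$, and the difference of the two is the Ceresa cycle. Ceresa \cite{Cer} showed that this cycle is not algebraically trivial for a very general curve of genus at least $3$. We work with the modified diagonal cycle $\Delta_b$ on $X^3$ of Gross and Schoen \cite{GS}, which has infinite order modulo algebraic equivalence exactly when the Ceresa cycle does \cite[Theorem 1.5.5]{Zha}.

For a given curve over a number field, one can try to prove nontriviality by reducing modulo primes. Bloch \cite{Blo} did this for the Fermat quartic, and Buhler, Schoen and Top \cite{BST} did it for certain curves in the cube of an elliptic curve. Both reach algebraic equivalence by using special knowledge of the Galois representation. Schoen \cite{Sch} used $\ell$-adic Abel--Jacobi maps to study Griffiths groups over $\overline{\FF}_p$, and Shnidman and Sweeting \cite{SS1,SS2} have recently given criteria that use primes of bad reduction. The closest earlier work is that of Ellenberg, Logan and Srinivasan \cite{ELS}. To a curve over $\FF_q$ they attach its \emph{Frobenius shadow}, the divisor class $(2g-2)X(\FF_q)-|X(\FF_q)|K_X$. Its order divides the order of $\Delta_b$ in the Chow group. Their main theorem \cite[Theorem 3.7]{ELS} assumes that $\ell>3$, that the Galois image is open in $\GSp_{2g}(\Z_\ell)$, and that the $\ell$-adic class $\nu_\ell$ of $\Delta_b$ is not torsion. It concludes that every power of $\ell$ divides the order of the shadow of some reduction, so that their algorithm eventually certifies infinite order in the Chow group.

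We strengthen this theorem in three ways, each valid for all $\ell$. First, Algorithm~\ref{A:main} certifies infinite order \emph{modulo algebraic equivalence}. With no hypothesis on the curve, it halts if and only if, for some $\ell$, some Frobenius element has an eigenvalue that is not an algebraic integer on the representation spanned by $\nu_\ell$ (Theorem~\ref{T:algo}).

Second, we show that algebraic nontriviality survives reduction. Call $\nu_\ell$ transcendental if the representation it spans does not come from Tate modules of abelian varieties. Theorem~\ref{T:main} says that then, for every $k$, a set of primes $\p$ of positive lower density has the property that $\ell^k$ divides the order of $\Delta_b$ in the Griffiths group over $\overline{\FF}_\p$. This holds for every curve of genus $3$. In higher genus it covers, among others, all curves whose Jacobian has geometric endomorphism ring $\Z$ or has complex multiplication, and all modular curves.

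Third, under the monodromy hypothesis of \cite{ELS}, the proportion of primes whose shadow has order divisible by $\ell^k$ lies between two positive multiples of $\ell^{-k}$. For a positive proportion of these primes, $\ell^k$ also divides the order of $\Delta_b$ in the Griffiths group (Theorem~\ref{T:shadow}).

A shadow is a point on an abelian variety, so it only sees Frobenius eigenvalues that are algebraic integers. The Griffiths group is governed by the remaining eigenvalues. We reach those through triple cup products. To show that they are present at almost every prime, we apply a trace argument of Katz and Ogus \cite[\S 2]{Ogu} to arbitrary characters of a maximal torus of the monodromy group, in the spirit of Pink \cite{Pin}. From \cite{ELS}, where Venkatesh is also credited, we take the idea of perturbing a Galois element without changing its action on the Tate module and then applying Chebotarev's theorem.

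We do not prove Theorem~\ref{T:main} for every transcendental class on every curve. The missing input is isolated in Question~\ref{Q}. We also give no bound on running time and no certificate that a class is torsion.

\section*{Notation}

Throughout, $X$ is a smooth projective geometrically integral curve of genus $g\ge3$ over a number field $K$, with Jacobian $J$ and a $K$-rational divisor $b$ of degree $1$. The prime $\ell$ is arbitrary. A prime $\p$ of $K$ is \emph{good} if $\p\nmid\ell$ and $X$ has good reduction at $\p$. We write $F_\p\in G_K$ for an arithmetic Frobenius element. We regard $\overline{\Q}$ as a subfield of $\Qlb$, normalize $|\ell|=\ell^{-1}$, and call an eigenvalue \emph{integral} if it is an algebraic integer. Algebraic equivalence is always taken over an algebraic closure.

Put $H=T_\ell J$, $V=H_\Q$ and $M=H^{\otimes3}(-1)$. Let $\Gamma$ be the image of $\rho\colon G_K\to\GSp(H)$, and let $G$ be its Zariski closure. By Faltings \cite{Fal}, $G^0$ is reductive and its commutant in $\End(V)$ is $\End(J_{\overline K})\otimes\Q_\ell$. By Bogomolov \cite{Bog}, $G$ contains the homotheties and $\Gamma$ is open in $G(\Q_\ell)$. A \emph{constituent} of a representation of $G$ is an irreducible $G^0$-subrepresentation over $\Qlb$.

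We use Chebotarev's theorem in the following form: the primes having a Frobenius element in a given open subset of $G_K$ have lower density at least the Haar measure of that subset.

\section{Preliminaries}

\subsection{The span of the modified diagonal class}

Suppose first that $b$ is a point. For nonempty $I\subset\{1,2,3\}$, let $\Delta_I\subset X^3$ be the curve on which the coordinates in $I$ agree and the others equal $b$. Then $\Delta_b=\sum_I(-1)^{3-|I|}\Delta_I$. As in \cite{ELS}, we extend the definition linearly to divisors $b$. This cycle is homologically trivial, and modulo algebraic equivalence it does not depend on $b$.

The module $M$ is a K\"unneth summand of $H^3(X^3_{\overline K},\Z_\ell(2))$, and the $\ell$-adic Abel--Jacobi class of $\Delta_b$ is an element $\nu_\ell\in H^1(G_K,M)$. Abel--Jacobi classes commute with correspondences and with specialization at good primes. For these facts see \cite[\S2.1]{ELS} and \cite[Proposition 1.9]{BST}. Fix a cocycle $\zeta$ representing $\nu_\ell$.

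\begin{defin}
Let $L=K(J[\ell^\infty])$. The restriction of $\zeta$ to $G_L$ is a homomorphism that depends only on $\nu_\ell$. Its image $\Lambda$ is a $G_K$-stable $\Z_\ell$-submodule of $M$. The \emph{span} of $\nu_\ell$ is $W=W_\ell=\Lambda_\Q$.
\end{defin}

The span does not change when $K$ is replaced by a finite extension. We also have
\begin{equation}\label{E:perturb}
\zeta(\tau\sigma)=\zeta(\tau)+\zeta(\sigma)\qquad(\tau\in G_L,\ \sigma\in G_K).
\end{equation}
Hence, on each fibre of $\rho$, the value of $\zeta$ is uniformly distributed in a coset of $\Lambda$.

\begin{lem}\label{L:Sah}
There is $u\in M_\Q$ such that $\zeta(\sigma)\equiv(\sigma-1)u \pmod W$ for all $\sigma\in G_K$. In particular, $W\neq0$ if $\nu_\ell$ is not torsion.
\end{lem}

\begin{proof}
This is Sah's argument. Modulo $W$, the cocycle factors through $\Gamma$. Choose a homothety $z\ne1$ in $\Gamma$. It acts on $M$ by $z^3z^{-2}=z$. Expanding $\zeta(z\sigma)\equiv\zeta(\sigma z)$ gives $(z-1)\zeta(\sigma)\equiv(\sigma-1)\zeta(z)$, so we may take $u\equiv\zeta(z)/(z-1)$.
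\end{proof}

\subsection{Algebraic equivalence}

\begin{defin}
A constituent of $M_\Q$ is \emph{abelian} if, as a representation of some open subgroup of $G_K$, it occurs in $V_\ell B\otimes\Qlb$ for an abelian variety $B$ over a finite extension of $K$. The class $\nu_\ell$ is \emph{transcendental} if $W$ has a constituent that is not abelian.
\end{defin}

\begin{defin}
For a good prime $\p$, let $a_\p$ be the order of the reduction of $\Delta_b$ modulo algebraic equivalence on $X^3_{\overline{\FF}_\p}$.
\end{defin}

This order is finite, because Soul\'e \cite{Sou} proved that homologically trivial $1$-cycles on a product of curves over a finite field are torsion in the Chow group.

Over a finite extension of the ground field, an algebraically trivial cycle on $X^3$ is the image under a correspondence of a degree $0$ divisor on a smooth projective curve $C$. Over that extension, its class with coefficients in $M$ therefore comes from a class with coefficients in $T_\ell\Jac(C)$, through an equivariant map
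\begin{equation}\label{E:f}
f\colon T_\ell\Jac(C)\longrightarrow M.
\end{equation}
The next two lemmas use this observation as in \cite{Blo,BST,Sch}.

\begin{lem}\label{L:global}
If $\Delta_b$ is torsion modulo algebraic equivalence, then $\nu_\ell$ is not transcendental. If $\nu_\ell$ is not transcendental, then all eigenvalues of $F_\q$ on $W$ are integral, for every good prime $\q$.
\end{lem}

\begin{proof}
Under the first hypothesis, there is a finite extension $K'$ over which a multiple of $\nu_\ell$ is represented by a cocycle with values in the image of a map \eqref{E:f}. Restricting to $G_L\cap G_{K'}$ shows that $W\subset f(V_\ell\Jac(C))$. The first claim follows by semisimplicity.

For the second claim, note that a positive power of $F_\q$ lies in any given open subgroup of $G_K$. Its eigenvalues on the Tate module of an abelian variety are integral. By the semistable reduction theorem \cite[Expos\'e IX]{SGA}, this is true even if that abelian variety has bad reduction.
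\end{proof}

\begin{lem}\label{L:local}
Let $\p$ be good and put $F=F_\p$. Let $\phi\colon M\to\Zlb$ be a linear map with $\phi\circ F=\beta\phi$, where $\beta$ is not an algebraic integer. Then
\[|a_\p|\cdot|\phi(\zeta(F))|\le|\beta-1|.\]
\end{lem}

\begin{proof}
Apply \eqref{E:f} to the reduction of $a_\p\Delta_b$, over an extension of $\FF_\p$ of some degree $d$. We obtain
\[a_\p\zeta(F^d)=f(y)+(F^d-1)x\]
for some $y\in T_\ell\Jac(C)$ and $x\in M$. Since $\beta^d$ is not integral, it is not an eigenvalue of $F^d$ on $T_\ell\Jac(C)$. Hence $\phi\circ f=0$. As $\zeta(F^d)=(1+F+\dots+F^{d-1})\zeta(F)$, applying $\phi$ gives
\[a_\p\,\frac{\beta^d-1}{\beta-1}\,\phi(\zeta(F))=(\beta^d-1)\phi(x).\]
The lemma follows because $\beta^d\ne1$ and $|\phi(x)|\le1$.
\end{proof}

\subsection{Cup products}

In this subsection $b\in X(K)$. Let $n$ be a power of $\ell$, let $\p$ be a good prime that splits completely in $K_n=K(J[n])$, and let $\PP$ be a prime of $K_n$ above $\p$. Write $X_\p$ for the reduction. The choice of $\PP$ identifies the dual of $M/nM$ with $H^1(X_{\overline\FF_\p},\Z/n)^{\otimes3}\otimes\mu_n$. Every $\alpha\in H^1(X_{\overline\FF_\p},\Z/n)$ has a unique lift $\tilde\alpha\in H^1(X_\p,\Z/n)$ that vanishes at $b$.

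\begin{defin}
Let $w_\PP\in M/nM$ be the element defined by the linear form
\[\alpha_1\otimes\alpha_2\otimes\alpha_3\otimes\xi\longmapsto
\tilde\alpha_1\cup\tilde\alpha_2\cup\tilde\alpha_3\cup\xi\in H^3(X_\p,\mu_n)=\Z/n.\]
\end{defin}

This element is computable: Bleher and Chinburg \cite[Theorem 1.1]{BC} express such triple products explicitly in terms of a solution of a norm equation in a cyclic cover of $X_\p$. The next lemma is the arithmetic analogue of the description of the Johnson homomorphism by cup products on a mapping torus \cite{Joh}.

\begin{lem}\label{L:cup}
If $F_\PP\in G_{K_n}$ is a Frobenius element at $\PP$, then $w_\PP\equiv\pm\zeta(F_\PP)\pmod{nM}$.
\end{lem}

\begin{proof}
Put $\eta=\pi_1^*\tilde\alpha_1\cup\pi_2^*\tilde\alpha_2\cup\pi_3^*\tilde\alpha_3\cup\xi$, where the $\pi_i$ are the projections of $X_\p^3$. We compute $[\Delta_b]\cup\eta\in H^7(X_\p^3,\mu_n^{\otimes3})=\Z/n$ in two ways.

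The cycle class $[\Delta_b]$ lies in the subgroup $H^1(\FF_\p,H^3(X^3_{\overline\FF_\p},\mu_n^{\otimes2}))$ of $H^4(X_\p^3,\mu_n^{\otimes2})$, where it is the Abel--Jacobi class modulo $n$. The Hochschild--Serre spectral sequence is multiplicative. So, up to a universal sign, the product is the pairing of $\zeta(F_\PP)$ with $\alpha_1\otimes\alpha_2\otimes\alpha_3\otimes\xi$.

By the projection formula, the product is also the signed sum of the traces of the restrictions $\eta|_{\Delta_I}$. If $i\notin I$, then $\pi_i$ maps $\Delta_I$ to $b$, and the restriction vanishes. The remaining term is the triple product that defines $w_\PP$.
\end{proof}

\section{Certifying nontriviality modulo algebraic equivalence}

In \S\ref{S:algo} we certify that $\Delta_b$ has infinite order in the Griffiths group over $\overline K$. In \S\ref{S:cheb} we study the Griffiths groups of the reductions.

\subsection{An algorithm}\label{S:algo}

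Enlarge $K$ if necessary and take $b\in X(K)$. Let $\q$ be a good prime of norm $q$. The eigenvalues of $F_\q$ on $M$ are the numbers $\alpha\alpha'\alpha''/q$, where $\alpha,\alpha',\alpha''$ are eigenvalues on $H$. They can be computed by counting points, and they have complex absolute value $\sqrt q$. Let $N_\q\neq0$ be the numerator of $\det(F_\q-1\mid M)$. Let $P_\q\in\Z[x]$ be the monic polynomial whose roots are the integral eigenvalues of $F_\q$ on $M$, counted with multiplicity.

\begin{algo}\label{A:main}\hfill
\begin{enumerate}[\upshape (1)]
\item Enumerate all triples $(n,\PP,\QQ)$ in which $n$ is a power of some prime $\ell$, and $\PP,\QQ$ are primes of $K_n$ above good primes $\p,\q$, with $\p$ split completely in $K_n$.
\item For each triple, compute $N_\q\,P_\q(F_\q)\,w_\PP\in M/nM$. Here $F_\q$ acts through the Frobenius of $\QQ$ in $\operatorname{Gal}(K_n/K)$.
\item If the result is nonzero, stop and report that $\Delta_b$ has infinite order modulo algebraic equivalence.
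\end{enumerate}
\end{algo}

\begin{thm}\label{T:algo}
For every curve $X$, Algorithm~\ref{A:main} halts if and only if there are a prime $\ell$ and a good prime $\q$ such that $F_\q$ has a non-integral eigenvalue on $W_\ell$. When it halts, its report is correct.
\end{thm}

\begin{proof}
Fix $\ell$ and $F=F_\q$, and put $A=P_\q(F)$. Then $AW=0$ if and only if all eigenvalues of $F$ on $W$ are integral.

Suppose that $AW=0$. Let $\overline M=M/(M\cap W)$, and let $\bar u\in\overline M_\Q$ be the image of the element in Lemma~\ref{L:Sah}. Then $(F-1)\bar u\in\overline M$. The operator $N_\q(F-1)^{-1}$ preserves $M$ and $W$, so $N_\q\bar u\in\overline M$. Since $F_\PP$ acts trivially on $M/nM$, it follows that
\[N_\q\,\zeta(F_\PP)\in nM+(M\cap W).\]
By Lemma~\ref{L:cup}, step (2) returns $0$ for all $n$ and $\PP$.

Suppose instead that $AW\ne0$. Choose $\tau\in G_L$ and a power $n$ of $\ell$ with $N_\q A\zeta(\tau)\notin nM$. By Chebotarev's theorem, there is a Frobenius element at a good prime that acts trivially on $J[n]$ and at which $\zeta$ is congruent to $\zeta(\tau)$ modulo $n$. For the corresponding $\PP$, step (2) returns a nonzero element.

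This proves the first assertion. The second follows from it and Lemma~\ref{L:global}.
\end{proof}

\begin{rem}
The generalized Tate conjecture predicts that a subrepresentation of $M_\Q$ with only integral Frobenius eigenvalues lies in the span of the images of maps \eqref{E:f}. If so, the algorithm halts whenever some $\nu_\ell$ is nonzero modulo that span.
\end{rem}

\subsection{Chebotarev}\label{S:cheb}

An irreducible representation of $G^0$ over $\Qlb$ is \emph{minuscule} if $\langle\delta,\alpha^\vee\rangle\in\{0,\pm1\}$ for all of its weights $\delta$ and all roots $\alpha$. In particular, characters are minuscule.

\begin{thm}\label{T:main}
Let $\ell$ be any prime, and suppose that $\nu_\ell$ is transcendental. Assume one of the following.
\begin{enumerate}[\upshape (a)]
\item The genus of $X$ is $3$.
\item $J_{\overline K}$ is isogenous to $A\times B$, where $A$ is a product of abelian varieties with complex multiplication, and the centre of $\End(B)_\Q$ is $\Q$, $\Q\times\Q$ or a real quadratic field. Either factor may be absent.
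\item $X_{\overline K}$ is dominated by a modular curve $X_1(N)$.
\end{enumerate}
Then there is $\varepsilon>0$ such that, for every $k\ge0$, the good primes $\p$ with $\ell^k\mid a_\p$ have lower density at least $\varepsilon\ell^{-k\dim G}$. The same conclusion holds for an arbitrary curve $X$ whenever $W$ has a constituent that is not minuscule.
\end{thm}

The proof has two parts. We first show that almost every Frobenius element has a non-integral eigenvalue on $W$ (Lemma~\ref{L:minuscule} and Proposition~\ref{P:dichotomy}). We have no control over which eigenvalue this is. So we then construct an open subset of $G_K$ on which the estimate of Lemma~\ref{L:local} is strong for all eigenvalues at once (Proposition~\ref{P:Omega}).

Passing to a finite extension $K'$ does not change the numbers $a_\p$. A set of primes of $K'$ of lower density $\delta$ lies over a set of primes of $K$ of lower density at least $\delta/[K':K]$. We are therefore free to enlarge $K$.

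\begin{notation}
For the rest of this section we assume that $G$ is connected. Fix a maximal torus $T$ of $G$ over $\Qlb$, and write its characters additively. A character has \emph{degree} $d$ if it restricts to $z\mapsto z^d$ on homotheties. All weights of $V$ and of $M_\Q$ have degree $1$. For good $\p$, the element $\rho(F_\p)$ is semisimple, and we choose a conjugate $t_\p\in T$ of it. If $p$ is the residue characteristic of $\p$, a \emph{valuation at $p$} means a valuation $v$ of $\overline\Q$ with $v(p)=1$.
\end{notation}

\begin{lem}\label{L:trace}
Let $\theta\ne0$ be a character of $T$ of degree $0$. For $\p$ in a set of density $1$, the norm of $\p$ is a prime $p$, and there is a valuation $v$ at $p$ with $v(\theta(t_\p))\le-1$.
\end{lem}

\begin{proof}
Primes of prime norm have density $1$, and we consider only those. Let $\lambda_1,\dots,\lambda_{2g}$ be the weights of $V$, listed with multiplicity. They generate the character group of $T$, so $\theta=\sum n_i\lambda_i$ for integers $n_i$ with $\sum n_i=0$. Let $\Theta$ be the finite set of characters $\sum n_i\lambda_{\pi(i)}$, for $\pi\in S_{2g}$.

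Automorphisms of $\overline\Q$ permute the numbers $\lambda_i(t_\p)$. So there is a subset $O\subset\Theta$ containing $\theta$ such that the numbers $\theta'(t_\p)$, for $\theta'\in O$, list the conjugates of $\theta(t_\p)$ once each. These numbers are units away from $p$ and have complex absolute value $1$. Their sum $s$ therefore lies in $\Z[1/p]$, and $-\#\Theta\le s\le\#\Theta$.

Suppose that $v(\theta(t_\p))>-1$ for every $v$. Then $v(s)>-1$, so $s\in\Z$. Thus $t_\p$ satisfies one of finitely many equations $\sum_{\theta'\in O}\theta'(t)=s$. By linear independence of characters, none of these holds identically on $T$. So a fixed nonzero Weyl-invariant regular function on $T$ vanishes at every such $t_\p$. It extends to a nonzero regular class function on $G$. Since $G$ is connected and $\Gamma$ is open in $G(\Q_\ell)$, the zero set of this function in $\Gamma$ is closed and has measure $0$. By Chebotarev's theorem, these primes have density $0$.
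\end{proof}

\begin{defin}
A constituent $U$ of $M_\Q$ is \emph{generically non-integral} if, after a finite extension of $K$, the element $F_\p$ has a non-integral eigenvalue on $U$ for all $\p$ in a set of density $1$.
\end{defin}

\begin{lem}\label{L:minuscule}
Let $U$ be a constituent of $V$ or of $M_\Q$. Suppose that $U$ has weights $\delta,\delta'$ with $\delta-\delta'=2\theta$ for a nonzero character $\theta$ of $T$. This is the case if $U$ is not minuscule. Then $F_\p$ has a non-integral eigenvalue on $U$ for all $\p$ in a set of density $1$.
\end{lem}

\begin{proof}
Take $\p$ and $v$ as in Lemma~\ref{L:trace}. The complex conjugate of $\delta(t_\p)$ is $p/\delta(t_\p)$. So if $\delta(t_\p)$ is integral, then $0\le v(\delta(t_\p))\le1$, and likewise for $\delta'$. If both were integral we would get $v(\theta(t_\p))\ge-1/2$, a contradiction.

If $U$ is not minuscule, it has a weight $\delta$ with $\langle\delta,\alpha^\vee\rangle\ge2$ for some root $\alpha$. Then $\delta-2\alpha$ is also a weight of $U$.
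\end{proof}

In particular, the constituents of $V$ are minuscule, as is known from \cite{Pin}. Each class of characters of $T$ modulo the root lattice contains exactly one dominant minuscule weight \cite[Chapter VIII, \S7.3]{Bou}. Thus
\begin{equation}\label{E:central}
\text{two minuscule representations with the same central character are isomorphic.}
\end{equation}

\begin{lem}\label{L:character}
A one-dimensional constituent of $M_\Q$ is abelian or generically non-integral.
\end{lem}

\begin{proof}
We may assume that $K$ is Galois over $\Q$. The constituent is a character $\psi$ of $G_K$ that is Hodge--Tate above $\ell$. By \cite[Chapter III]{Se1}, it comes from an algebraic Hecke character. So there are integers $n_\tau$, indexed by the embeddings $\tau\colon K\to\overline\Q$, such that $\psi(F_\p)$ generates the fractional ideal $\prod_\tau\tau(\p)^{n_\tau}$. If some $n_\tau$ is negative, then $\psi(F_\p)$ is non-integral for every good $\p$ that is split completely over $\Q$.

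Otherwise, the weight condition $n_\tau+n_{\bar\tau}=1$ shows that $(n_\tau)$ is lifted from a CM type on a CM subfield of $K$. Let $B$ be an abelian variety with the reflex CM type. By the main theorem of complex multiplication \cite{ST}, over a finite extension of $K$ one of the Hecke characters of $B$ has the same infinity type as $\psi$. The two characters agree on an open subgroup, so $\psi$ is abelian.
\end{proof}

\begin{prop}\label{P:dichotomy}
In cases \textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem~\ref{T:main}, every constituent $U$ of $M_\Q$ is abelian or generically non-integral.
\end{prop}

\begin{proof}
Embed $U$ in $V_1\otimes V_2\otimes V_3(-1)$, where the $V_i$ are constituents of $V$. By Lemmas~\ref{L:minuscule} and~\ref{L:character}, we may assume that $U$ is minuscule and has dimension greater than $1$. Write $V_i^\dagger=V_i^\vee(1)$, and call $V_i$ \emph{self-dual} if $V_i\cong V_i^\dagger$. If $V_2\cong V_1^\dagger$, then $U\cong V_3$ by \eqref{E:central}, so $U$ is abelian. By symmetry we may therefore assume that
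\begin{equation}\label{E:nodual}
V_j\not\cong V_i^\dagger\qquad\text{for } i\ne j.
\end{equation}

\emph{Step 1.} We prove the proposition under the following condition.
\begin{itemize}
\item[$(*)$] Every constituent of $V$ of dimension greater than $1$ is self-dual. Given three pairwise non-isomorphic ones, no simple factor of the derived group of $G$ acts nontrivially on two of them.
\end{itemize}
Let $r\ge1$ be the number of indices $i$ with $\dim V_i>1$, and put these indices last.

Suppose that $r=2$. Then $U=V_1\otimes U'$ for a minuscule $U'\subset V_2\otimes V_3(-1)$ of dimension greater than $1$. Since $V_2$ and $V_3$ are self-dual, the central character of $U'$ has trivial square. Hence $U'\cong U'^\vee$ by \eqref{E:central}. So $U'$ has a pair of nonzero weights $\pm\theta$, and Lemma~\ref{L:minuscule} applies to $U$.

Suppose that $r=1$ or $r=3$. By $(*)$ and \eqref{E:nodual}, the simple factors that act nontrivially on $V_3$ act trivially on $V_1$ and $V_2$. Hence $U\cong U'\otimes V_3$ for an irreducible $U'\subset V_1\otimes V_2(-1)$. By \eqref{E:nodual}, $U'$ is nontrivial, so it has a nonzero weight $\theta$, necessarily of degree $0$. Take $\p$ and $v$ as in Lemma~\ref{L:trace}. The eigenvalues of $F_\p$ on $V_3$ are stable under $\alpha\mapsto p/\alpha$, so one of them has $v(\alpha)\le1/2$. Then $\theta(t_\p)\alpha$ is an eigenvalue on $U$ of negative valuation.

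\emph{Step 2: case \textup{(b)}.} The constituents coming from $A$ are characters. By Faltings's theorem, the isomorphism classes of those coming from $B$ correspond to homomorphisms from the centre of $\End(B)_\Q$ to $\Qlb$. So there are at most two of them. They are self-dual, because the Rosati involution is trivial on this centre. Thus $(*)$ holds.

\emph{Step 3: case \textup{(c)}.} The representations attached to newforms of weight $2$ are two-dimensional, with cyclotomic determinant up to a character of finite order. So every constituent of $V$ of dimension greater than $1$ is two-dimensional and self-dual. Suppose that one simple factor acts nontrivially on two such constituents. Both then restrict to the standard representation of that factor $\SL_2$, so they differ by a character $\psi$ of $G$. The character group of the connected group $G$ is torsion-free. Self-duality therefore forces both determinants to be cyclotomic, which gives $\psi^2=1$ and so $\psi=1$. Thus $(*)$ holds.

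\emph{Step 4: case \textup{(a)}.} Here $\dim V=6$, so three pairwise non-isomorphic constituents of dimension greater than $1$ must all be two-dimensional. If all constituents of dimension greater than $1$ are self-dual, then $(*)$ follows as in Step 3. Otherwise $V\otimes\Qlb$ contains $V_0\oplus V_0^\dagger$, where $V_0$ is not self-dual and has dimension $2$ or $3$.

The constituent $V_0$ belongs to a simple factor $B$ of $J_{\overline K}$ whose endomorphism algebra has a CM field $E$ as its centre. If $[\End(B)_\Q:E]=e^2$, then $2\dim B=e\,[E:\Q]\dim V_0$. So $\dim V_0=2$ would make $B$ a simple abelian surface with imaginary quadratic endomorphism algebra. There is no such surface in characteristic $0$ \cite[Theorem 5]{Shi}. Hence $\dim V_0=3$ and $V\otimes\Qlb=V_0\oplus V_0^\dagger$. Now \eqref{E:nodual} forces $V_1\cong V_2\cong V_3$, and \eqref{E:central} gives $U\cong(\det V_1)(-1)$. This is one-dimensional, a case already treated.
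\end{proof}

Let $G^{\reg}$ be the set of regular semisimple elements of $G$ that have the largest possible number of distinct eigenvalues on $W$. It is a dense Zariski open subset, stable under conjugation and under multiplication by homotheties. Let $\Gamma_m$ be the subgroup of $\Gamma$ that acts trivially on $H/\ell^mH$. This subgroup also acts trivially on $M/\ell^mM$.

\begin{prop}\label{P:Omega}
There are an open set $\Omega\subset G_K$ and an integer $c\ge0$ with the following properties.
\begin{enumerate}[\upshape (i)]
\item For each $\gamma\in\Gamma\cap G^{\reg}$, the set $\Omega$ has relative measure at least $1/2$ in $\rho^{-1}(\gamma)$.
\item Let $\p$ be good, with $F_\p\in\Omega$ and $\rho(F_\p)\in\Gamma_{k+c}$. If $F_\p$ has a non-integral eigenvalue on $W$, then $\ell^k\mid a_\p$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $G$ is reductive, there is an equivariant projection $e\colon M_\Q\to W$. Choose $i,j\ge0$ with $\ell^ie(M)\subset\Lambda$ and $\ell^j\ge2\dim W$, and put $c=i+j$. Define $\Omega$ to be the set of $\sigma$ such that $\rho(\sigma)\in G^{\reg}$ and such that, for \emph{every} eigenvalue $\beta$ of $\sigma$ on $W$, there is a linear map $\phi_\beta\colon W\to\Qlb$ with
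\[\phi_\beta\circ\sigma=\beta\phi_\beta,\qquad\phi_\beta(\Lambda)\subset\Zlb,\qquad|\phi_\beta(e\zeta(\sigma))|>\ell^{-j}.\]
Locally on $\Gamma\cap G^{\reg}$, the eigenvalues on $W$ and their spectral projectors vary continuously. If $\sigma'$ is close to $\sigma\in\Omega$, composing each $\phi_\beta$ with the corresponding projector of $\sigma'$ gives maps with the required properties for $\sigma'$. So $\Omega$ is open.

For (i), fix $\gamma$. For each eigenvalue $\beta$, choose $\phi_\beta$ with $\phi_\beta\circ\gamma=\beta\phi_\beta$, scaled so that the maximum of $|\phi_\beta|$ on $\Lambda$ is $1$. The subgroup of $\Lambda$ on which $|\phi_\beta|\le\ell^{-j}$ has index at least $\ell^j$. By \eqref{E:perturb}, as $\sigma$ ranges over $\rho^{-1}(\gamma)$, the element $e\zeta(\sigma)$ is uniformly distributed in a coset of $\Lambda$. The required inequality therefore fails, for a given $\beta$, on a set of relative measure at most $\ell^{-j}$. There are at most $\dim W$ eigenvalues, and (i) follows.

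For (ii), let $\beta$ be a non-integral eigenvalue and apply Lemma~\ref{L:local} to $\phi=\ell^i\phi_\beta\circ e$. We have $|\phi(\zeta(F_\p))|>\ell^{-c}$ and $|\beta-1|\le\ell^{-k-c}$. Hence $|a_\p|<\ell^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:dichotomy}, or by Lemma~\ref{L:minuscule} for the last assertion, $W$ has a generically non-integral constituent. Enlarge $K$ so that $F_\p$ has a non-integral eigenvalue on $W$ for all $\p$ outside a set of density $0$.

The set $\Gamma\cap G^{\reg}$ has full measure in $\Gamma$. By Proposition~\ref{P:Omega}(i), the open set $\Omega\cap\rho^{-1}(\Gamma_{k+c})$ therefore has measure at least $\frac12[\Gamma:\Gamma_{k+c}]^{-1}$. Since $\Gamma$ is an $\ell$-adic Lie group of dimension $\dim G$, we have $[\Gamma:\Gamma_m]=O(\ell^{m\dim G})$ \cite[\S\S3--4]{Se2}. Chebotarev's theorem and Proposition~\ref{P:Omega}(ii) complete the proof.
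\end{proof}

\begin{cor}
In cases \textup{(a)}, \textup{(b)} and \textup{(c)}, Algorithm~\ref{A:main} halts if and only if $\nu_\ell$ is transcendental for some $\ell$.
\end{cor}

\begin{proof}
Combine Theorem~\ref{T:algo}, Lemma~\ref{L:global} and Proposition~\ref{P:dichotomy}.
\end{proof}

The transcendence hypothesis in Theorem~\ref{T:main} is necessary, provided that Tate classes on products of curves over finite fields are algebraic. A proof of the Tate conjecture for abelian varieties over finite fields, which implies this, is announced in \cite{OAI}. We assume it only in the next proposition.

\begin{prop}
Assume the Tate conjecture for products of curves over finite fields. For any curve $X$, if $\nu_\ell$ is not transcendental, then $\ord_\ell(a_\p)$ is bounded as $\p$ ranges over the good primes.
\end{prop}

\begin{proof}
Every abelian variety is a quotient of a Jacobian. So, after enlarging $K$, there is a curve $C$ such that $W$ is a sum of images of equivariant maps $V_\ell\Jac(C)\to M_\Q$. Discard the finitely many primes of bad reduction for $C$. By Lemma~\ref{L:Sah}, there is an integer $N\ge1$ such that $N\nu_\ell$ is represented by a cocycle $\zeta'$ with values in $M\cap W$.

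Put $F=F_\p$. The Tate conjecture gives correspondences $Z_i$ from $C_\p$ to $X_\p^3$ and elements $y_i\in V_\ell\Jac(C)$ such that $(F-1)^{-1}\zeta'(F)=\sum_i Z_{i*}y_i$. Each $y_i$ defines a torsion point $D_i$ of $\Jac(C_\p)$. Choose $d$ so that all the $D_i$ are rational over the extension of $\FF_\p$ of degree $d$. Over that field, the Kummer class of $D_i$ sends $F^d$ to $(F^d-1)y_i$, and $\zeta'(F^d)=(F^d-1)\sum_iZ_{i*}y_i$. Hence $z=N\Delta_b-\sum_iZ_{i*}D_i$ has trivial $\ell$-adic Abel--Jacobi class.

The cycle $z$ is torsion by \cite{Sou}. For a smooth projective variety $Y$ over a finite field, the cycle class map to $H^4(Y,\Z_\ell(2))$ is injective on the $\ell$-primary torsion of $\CH^2(Y)$ \cite{CSS}. So $z$ has order prime to $\ell$, and $\ord_\ell(a_\p)\le\ord_\ell(N)$.
\end{proof}

A positive answer to the following question would remove hypotheses (a)--(c) from Theorem~\ref{T:main}. It is of the same nature as Serre's conjecture on primes of ordinary reduction. By Lemmas~\ref{L:minuscule} and~\ref{L:character}, only minuscule constituents of dimension greater than $1$ are in doubt.

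\begin{question}\label{Q}
For an arbitrary curve, is every constituent of $M_\Q$ abelian or generically non-integral?
\end{question}

\section{Frobenius shadows of curves with large monodromy}

We return to the setting of \cite[Theorem 3.7]{ELS}. As there, we take $b$ with $(2g-2)b\sim K_X$. Let $s_\p$ be the order of the Frobenius shadow in $J(\FF_\p)$.

\begin{thm}\label{T:shadow}
Let $\ell$ be any prime. Suppose that $\Gamma$ has finite index $I$ in $\GSp(H)$ and that $\nu_\ell$ is not torsion. Then there is $\varepsilon>0$ such that the following hold for every $k\ge1$.
\begin{enumerate}[\upshape (i)]
\item The good primes with $\ell^k\mid s_\p$ have lower density at least $\varepsilon\ell^{-k}$ and upper density at most $2I\ell^{-k}$.
\item The good primes with both $\ell^k\mid s_\p$ and $\ell^k\mid a_\p$ have positive lower density.
\end{enumerate}
\end{thm}

We first recall the group-theoretic description of shadows. Let $\omega$ be the Weil pairing. For $\gamma\in\Gamma$, define $\kappa_\gamma\colon M\to H$ by $x\otimes y\otimes z\mapsto\omega(x,\gamma y)z$. Put $F=F_\p$. By \cite[Proposition 2.10 and Definition 3.8]{ELS}, the $\ell$-primary part of the Frobenius shadow is
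\begin{equation}\label{E:shadow}
\pm(2g-2)\,\kappa_{\rho(F)}(\zeta(F))\in H/(F-1)H\cong J(\FF_\p)[\ell^\infty].
\end{equation}

As in \cite[Proposition 3.11]{ELS}, the symmetry of $\Delta_b$ shows that $W$ consists of alternating tensors. The shadow of the identity is $(2g-2)b-K_X=0$, which shows that $\kappa_1(W)=0$. Both statements are rational, so they need no restriction on $\ell$. The alternating tensors killed by $\kappa_1$ form an irreducible representation $\wedge^3_0V(-1)$ of $G=\GSp(V)$. By Lemma~\ref{L:Sah}, we conclude that $W=\wedge^3_0V(-1)$.

\begin{proof}[Proof of Theorem~\ref{T:shadow}]
We begin with the upper bound. If $\ell^k\mid s_\p$, then $F_\p$ fixes at least $\ell^{k-1}(\ell-1)\ge\ell^k/2$ points of exact order $\ell^k$ on $J$. The group $\GSp(H)$ is transitive on points of exact order $\ell^k$, so $\Gamma$ has at most $I$ orbits on them. By Burnside's lemma, an element of $\Gamma$ fixes on average at most $I$ such points. The bound $2I\ell^{-k}$ follows from Chebotarev's theorem.

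For the lower bound, let $e_1,f_1,\dots,e_g,f_g$ be a symplectic basis of $H$. Choose a diagonal $\gamma_0\in\Gamma$ that fixes $e_1$ and has distinct eigenvalues. Let $r_i$ be its trace on $\langle e_i,f_i\rangle$. Its determinants on these planes are equal, so the $r_i$ are distinct. The element $w=e_1\wedge(e_2\wedge f_2-e_3\wedge f_3)$ lies in $W$, and
\[\kappa_{\gamma_0}(w)=(r_2-r_3)e_1\ne0.\]
Each $\gamma$ near $\gamma_0$ has a unique eigenvalue $\lambda(\gamma)\in\Z_\ell$ near $1$. There is a surjection $\psi_\gamma\colon H\to\Z_\ell$, continuous in $\gamma$, with $\psi_\gamma\circ\gamma=\lambda(\gamma)\psi_\gamma$. For $\sigma$ with $\gamma=\rho(\sigma)$ near $\gamma_0$, put
\[h(\sigma)=(2g-2)\,\psi_\gamma\bigl(\kappa_\gamma(\zeta(\sigma))\bigr).\]
We have $\psi_{\gamma_0}(\kappa_{\gamma_0}(w))\ne0$. By \eqref{E:perturb}, $h$ is therefore nonzero almost everywhere on $\rho^{-1}(\gamma_0)$. Choose $\sigma_0$ in this fibre with $h(\sigma_0)\neq0$. Then choose an open subgroup $\mathcal N\subset G_K$ such that $|h|$ has a constant value $\ell^{-m}$ on $\sigma_0\mathcal N$. Define
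\[\Sigma_k=\{\sigma\in\sigma_0\mathcal N:\ \lambda(\rho(\sigma))\equiv1\pmod{\ell^{k+m}}\}.\]
If $F=F_\p\in\Sigma_k$, then $\psi_{\rho(F)}$ induces a homomorphism $H/(F-1)H\to\Z/\ell^{k+m}$. It sends the class \eqref{E:shadow} to an element of order $\ell^k$. Hence $\ell^k\mid s_\p$.

The group $\rho(\mathcal N)$ contains the homotheties in a small open subgroup $Z\subset\Z_\ell^\times$, and $\lambda(z\gamma)=z\lambda(\gamma)$ for $z\in Z$. So the image under $\lambda\circ\rho$ of Haar measure on $\sigma_0\mathcal N$ is $Z$-invariant. It gives $Z$ positive mass, because $\lambda(\gamma_0)=1$. For all large $k$, the measure of $\Sigma_k$ is therefore a fixed positive multiple of $\ell^{-k}$. The sets $\Sigma_k$ decrease with $k$, so Chebotarev's theorem gives (i) for all $k$.

For (ii), the weights of $e_1\wedge e_2\wedge e_3$ and $e_1\wedge f_2\wedge f_3$ in $W$ differ by twice a root. By Lemma~\ref{L:minuscule}, $F_\p$ has a non-integral eigenvalue on $W$ for $\p$ in a set of density $1$. Take $\Omega$ and $c$ from Proposition~\ref{P:Omega}.

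Since $G^{\reg}$ is stable under conjugation and homotheties, it meets the torus of diagonal elements fixing $e_1$ in a dense Zariski open set. We may therefore repeat the construction above with $\gamma_0\in\Gamma_{k+c}\cap G^{\reg}$. By Proposition~\ref{P:Omega}(i), we may also take $\sigma_0\in\Omega$. The open set $\Sigma_k\cap\Omega\cap\rho^{-1}(\Gamma_{k+c})$ then contains $\sigma_0$, so it has positive measure. Chebotarev's theorem and Proposition~\ref{P:Omega}(ii) give (ii).
\end{proof}

\end{document}
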